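\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\mcf}{\mathfrak{mcf}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\nul}{\mathsf{null}}
\newcommand{\meager}{\mathsf{meager}}
\newcommand{\KT}{\operatorname{KT}}
\newcommand{\SAT}{\operatorname{SAT}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\scrA}{\mathcal{A}}
\newcommand{\scrB}{\mathcal{B}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
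\newtheorem*{convention*}{Convention}

\title{Keisler's Theorem and Slaloms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a half-page proof of Goto's theorem that Keisler's isomorphism theorem for countable models implies $\frakc^\exists \le \frakd$, and hence fails in the random model.
The proof also yields the stronger conclusion $\non(\meager) \le \cov(\meager)$.
The same idea characterizes Keisler's theorem for models of size $\aleph_1$ by a covering property of slaloms, which implies $\non(\meager) = \aleph_1$.
This answers two questions of Goto and reduces his forcing theorem to a density argument.
\end{abstract}

\maketitle

\section{Introduction}

Under $\CH$, elementary equivalence of small structures can be detected by isomorphism of ultrapowers over $\omega$.
Without $\CH$ this may fail even for countable structures, and cardinal invariants measure how much of it survives.
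Our aim is to obtain the known bounds by a shorter route.

\begin{convention*}
An ultrafilter always means a nonprincipal ultrafilter on $\omega$, and languages are countable.
\end{convention*}

\begin{defi}[\cite{Goto}]
Let $\kappa$ be a cardinal.
\begin{enumerate}
\item $\KT(\kappa)$ asserts that any two elementarily equivalent structures of size at most $\kappa$ have isomorphic ultrapowers by some common ultrafilter.
\item $\SAT(\kappa)$ asserts that some ultrafilter makes all ultraproducts of structures of size at most $\kappa$ saturated.
\end{enumerate}
\end{defi}

Keisler \cite{Keisler} derived $\KT(\frakc)$ from $\CH$, and Golshani and Shelah \cite{GS1} proved the converse.
Shelah \cite{Shelah} forced the failure of $\KT(\aleph_0)$.
Building on that work and on \cite{Abraham}, Goto \cite[Theorem 4.1]{Goto} proved that $\KT(\aleph_0)$ implies $\frakc^\exists \le \frakd$.
He also showed that $\KT(\aleph_1)$ implies $\frakb = \aleph_1$, forced $\KT(\aleph_1)$ together with $\cov(\meager) < \frakc$, and characterized $\SAT(\aleph_0)$ and $\SAT(\aleph_1)$.
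Later Golshani and Shelah \cite{GS2} constructed isomorphisms of ultraproducts from families of $\aleph_1$ slaloms.

Our main purpose is a simpler proof of Goto's Theorem 4.1, given in Section \ref{sec:main}.
His proof takes a disjoint union of finite bipartite graphs and orders its components.
Through five lemmas, it compares cofinally many components of one ultrapower with a final segment of the components of the other.
We keep two ideas from Shelah and Goto: compare a structure of finite sets with a countable nonstandard version of it, and use a dominating family.
But we cover the \emph{whole} nonstandard ultrapower by $\frakd$ sets whose sizes have \emph{one} common bound.
It does not matter where an isomorphism sends this bound, so no graphs or components are needed.
Beyond the definitions, the proof uses only basic first-order logic and \L o\'s's theorem.

The method gives the implications in Figure \ref{fig}.
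The two conclusions about $\non(\meager)$ answer both parts of \cite[Question 6.1]{Goto}; we do not know of an earlier proof of either.
Sections \ref{sec:kt1}--\ref{sec:sat} also recover the other results of Goto listed above.
They are not needed for Section \ref{sec:main}.

\begin{figure}[h]
\[
\begin{array}{ccccc}
\KT(\aleph_1) & \Longleftrightarrow & \aleph_1 \text{ many $h$-slaloms $U$-cover, for some } h, U & \Longrightarrow & \non(\meager) = \aleph_1 \\[2pt]
\Downarrow \\[2pt]
\KT(\aleph_0) & \Longrightarrow & \non(\meager) \le \cov(\meager) & \Longrightarrow & \frakc^\exists \le \frakd
\end{array}
\]
\caption{Consequences of Keisler's theorem}
\label{fig}
\end{figure}

We end the introduction with notation and standard facts.

\begin{defi}
Let $h \in \omega^\omega$ and let $U$ be an ultrafilter.
\begin{enumerate}
\item An \emph{$h$-slalom} is a sequence $\varphi \in \prod_n [\omega]^{\le h(n)}$.
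\item We write $x \in^\infty \varphi$ if $x(n) \in \varphi(n)$ for infinitely many $n$, and $x \in_U \varphi$ if this holds for $U$-almost all $n$. The relation $\le_U$ is defined similarly. Note that $x \in_U \varphi$ implies $x \in^\infty \varphi$.
\item A family of slaloms \emph{$U$-covers} if each $x \in \omega^\omega$ satisfies $x \in_U \varphi$ for some member $\varphi$.
\end{enumerate}
\end{defi}

\begin{defi}
\begin{enumerate}
\item $\frakd$ is the least size of a dominating family in $\omega^\omega$, and $\mcf$ is the least cofinality of an ultrapower of $(\omega, <)$.
\item $\frakc^\exists$ is the least $\kappa$ for which there are $c, h \in \omega^\omega$ with $\sum_n h(n)/c(n) < \infty$ and $\kappa$ many members of $\prod_n [c(n)]^{\le h(n)}$ such that each $x \in \prod_n c(n)$ is $\in^\infty$ one of them.
\end{enumerate}
\end{defi}

Neither of the following facts is used in the proof of Theorem \ref{thm:main}.

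\begin{fact}[Bartoszy\'nski, Miller; see {\cite[Section 2.4]{BJ}} and, for this form, {\cite[Section 1]{Slalom}}]\label{fact:meager}
Let $h \in \omega^\omega$ be everywhere positive.
\begin{enumerate}
\item $\non(\meager)$ is the least size of a family of $h$-slaloms such that each $x \in \omega^\omega$ is $\in^\infty$ one of them.
\item $\cov(\meager)$ is the least size of a set $X \subseteq \omega^\omega$ such that no $h$-slalom $\varphi$ satisfies $x \in^\infty \varphi$ for all $x \in X$.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{CK}]\label{fact:ultra}
Ultraproducts over $\omega$ are $\aleph_1$-saturated. If the factors have size at most $\frakc$, the ultraproduct is finite or has size $\frakc$.
\end{fact}

\section{$\KT(\aleph_0)$ implies $\frakc^\exists \le \frakd$}\label{sec:main}

This section contains the main proof and the stronger bound that comes with it.

\begin{thm}[Goto]\label{thm:main}
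If $\KT(\aleph_0)$ holds, then $\frakc^\exists \le \frakd$.
More precisely, this inequality holds as soon as the two countable structures below satisfy $\scrA^\omega/U \simeq \scrB^\omega/W$ for some ultrafilters $U, W$.
\end{thm}

\begin{defi}
Let $\scrA = (V_\omega, \in)$ be the structure of hereditarily finite sets, and let $s \preccurlyeq t$ be the formula ``there is an injection from $s$ into $t$''.
By compactness, fix a countable $\scrB \succ \scrA$ with an element $e$ that has infinitely many members.
\end{defi}

\begin{lem}\label{lem:slalom}
For each $a \in \scrA^\omega/U$ there is an everywhere positive $h \in \omega^\omega$ with the following property.
For each $t \preccurlyeq a$ in $\scrA^\omega/U$ there is an $h$-slalom $\varphi$ such that $[x] \in t$ implies $x \in_U \varphi$, for all $x \in \omega^\omega$.
\end{lem}
\begin{proof}
Choose representatives and put $h(n) = |a(n)| + 1$.
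Let $\varphi(n) = t(n) \cap \omega$ if $|t(n)| \le h(n)$, and $\varphi(n) = \varnothing$ otherwise.
The first case holds for $U$-almost all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\pi \colon \scrB^\omega/W \to \scrA^\omega/U$ be an isomorphism, and list $\scrB$ as $b_0, b_1, \dots$.
By elementarity, $\scrB$ has an element $s_k$ whose members are exactly $b_0, \dots, b_k$, and $s_k \preccurlyeq e$.
For $f \in \omega^\omega$ consider the elements
\[
b_f = [\langle b_{f(n)} : n \in \omega \rangle], \qquad
s_f = [\langle s_{f(n)} : n \in \omega \rangle], \qquad
e_* = [\langle e, e, \dots \rangle]
\]
of $\scrB^\omega/W$.
By \L o\'s's theorem, $s_f \preccurlyeq e_*$, and $b_g \in s_f$ whenever $g \le_W f$.

Apply Lemma \ref{lem:slalom} to $a = \pi(e_*)$. It gives $h$ and, for each $f$, an $h$-slalom $\varphi_f$ corresponding to $t = \pi(s_f)$.
Every element of $\scrB^\omega/W$ has the form $b_g$, so for each $x \in \omega^\omega$ we can choose $g_x$ with $\pi(b_{g_x}) = [x]$.
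Then
\begin{equation}\label{key}
g_x \le_W f \ \Longrightarrow\ [x] \in \pi(s_f) \ \Longrightarrow\ x \in_U \varphi_f. \tag{$*$}
\end{equation}
Let $D$ be a dominating family of size $\frakd$.
By \eqref{key}, each $x \in \omega^\omega$ satisfies $x \in^\infty \varphi_f$ for some $f \in D$.
Put $c(n) = 2^n h(n)$.
Then $\sum_n h(n)/c(n) < \infty$, and the slaloms $\langle \varphi_f(n) \cap c(n) : n \in \omega \rangle$ for $f \in D$ witness $\frakc^\exists \le \frakd$.
\end{proof}

\begin{cor}[Goto]
$\KT(\aleph_0)$ implies $\cov(\nul) \le \frakd$. So it fails in the random model.
\end{cor}
\begin{proof}
If $\sum_n h(n)/c(n) < \infty$ and $\varphi \in \prod_n [c(n)]^{\le h(n)}$, then $\{x : x \in^\infty \varphi\}$ is null in $\prod_n c(n)$ by the Borel--Cantelli lemma.
This gives the known inequality $\cov(\nul) \le \frakc^\exists$.
In the random model $\frakd < \cov(\nul)$.
\end{proof}

Since $\le_W$ is linear, \eqref{key} gives more.

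\begin{thm}\label{thm:strong}
If $\scrA^\omega/U \simeq \scrB^\omega/W$, then $\non(\meager) \le \cf(\omega^\omega/W) \le \cov(\meager)$.
In particular, $\KT(\aleph_0)$ implies $\non(\meager) \le \cov(\meager)$.
\end{thm}
\begin{proof}
Let $\kappa = \cf(\omega^\omega/W)$.
Letting $f$ range over a $\le_W$-cofinal family in \eqref{key}, we get $\kappa$ many $h$-slaloms that $U$-cover.
So $\non(\meager) \le \kappa$ by Fact \ref{fact:meager}(1).
If $X \subseteq \omega^\omega$ has size less than $\kappa$, then $\{g_x : x \in X\}$ has a $\le_W$-bound $f$, and $x \in^\infty \varphi_f$ for all $x \in X$.
So $\kappa \le \cov(\meager)$ by Fact \ref{fact:meager}(2).
\end{proof}

\begin{rmk}
This strengthens Theorem \ref{thm:main}, because $\frakc^\exists \le \non(\meager)$ and $\cov(\meager) \le \frakd$.
For example, $\KT(\aleph_0)$ also fails in the Laver and Mathias models, where $\frakd = \frakc$.
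\end{rmk}

\section{$\KT(\aleph_1)$ and slaloms}\label{sec:kt1}

For models of size $\aleph_1$ the argument of Section \ref{sec:main} has a converse.
The implication from (2) to (1) below follows the method of Golshani and Shelah \cite[Section 2]{GS2}.
They assume covering modulo a countably generated filter, whereas we assume it only modulo $U$.

\begin{thm}\label{thm:char}
The following are equivalent.
\begin{enumerate}
\item $\KT(\aleph_1)$.
\item For some ultrafilter $U$ and some $h \in \omega^\omega$, there are $\aleph_1$ many $h$-slaloms that $U$-cover.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1).
By compactness, build an elementary chain $\langle \scrB_\alpha : \alpha < \omega_1 \rangle$ of countable models with $\scrB_0 = \scrB$, together with elements $t_\alpha \preccurlyeq e$ of $\scrB_{\alpha+1}$, such that every element of $\scrB_\alpha$ is a member of $t_\alpha$.
Let $\scrB'$ be the union, and take an isomorphism $\pi \colon (\scrB')^\omega/U \to \scrA^\omega/U$.
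Each $\omega$-sequence from $\scrB'$ lies in some $\scrB_\alpha$, so its class is a member of the constant $(t_\alpha)_*$.
Lemma \ref{lem:slalom}, applied to $\pi(e_*)$ and the elements $\pi((t_\alpha)_*)$, now gives (2).

Assume (2), and let $M \equiv N$ have size at most $\aleph_1$.
Replacing functions and constants by their graphs, we may suppose that the language is the increasing union of finite relational languages $\mathcal{L}_n$.
There are at most $\aleph_1$ countable subsets of $M$ such that each sequence in $M^\omega$ lies in one of them.
Copying the slaloms to each of these subsets, we get $\sigma_\alpha \in \prod_n [M]^{\le h(n)}$ for $\alpha < \omega_1$ such that every $x \in M^\omega$ is $\in_U$ some $\sigma_\alpha$.
Choose $\tau_\alpha$ for $N$ in the same way.

Let $P_{n,k}$ be the set of finite partial maps from $M$ to $N$ that preserve all $\mathcal{L}_n$-formulas of quantifier rank at most $2k\,h(n)$.
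It contains the empty map and decreases with $k$.
By Fra\"iss\'e's lemma \cite[Section 3.3]{Hodges}, any one point can be added to the domain or to the range of such a map at the cost of one unit of quantifier rank.
Hence each member of $P_{n,k+1}$ extends to a member of $P_{n,k}$ whose domain includes $\sigma_\alpha(n)$ and whose range includes $\tau_\alpha(n)$.

By recursion on $\alpha < \omega_1$ we choose sequences $p_\alpha$ of finite partial maps so that each of the following holds for $U$-almost all $n$:
\begin{itemize}
\item $p_\beta(n) \subseteq p_\alpha(n)$, for any given $\beta < \alpha$;
\item $p_\alpha(n) \in P_{n,k}$, for any given $k \in \omega$;
\item $\sigma_\alpha(n) \subseteq \dom p_\alpha(n)$ and $\tau_\alpha(n) \subseteq \ran p_\alpha(n)$.
\end{itemize}
To meet finitely many of these requirements, take the largest $\beta$ and $k$ involved, and extend $p_\beta(n)$ as above for the $U$-almost all $n$ with $p_\beta(n) \in P_{n,k+1}$.
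If no $\beta$ is involved, extend the empty map.
There are only countably many requirements.
Regard them as unary predicates in an ultrapower-sized structure, namely the $U$-ultraproduct of copies of the set of finite partial maps.
By $\aleph_1$-saturation they can all be met at once.

Now send $[x]$ to $[y]$ if, for some $\alpha$, we have $(x(n), y(n)) \in p_\alpha(n)$ for $U$-almost all $n$.
Any finitely many such pairs are witnessed by one $\alpha$, so this assignment preserves equality, all relations, and their negations.
It is total and onto by the choice of the $\sigma_\alpha$ and $\tau_\alpha$.
Thus $M^\omega/U \simeq N^\omega/U$.
\end{proof}

\begin{cor}
$\KT(\aleph_1)$ implies $\frakb = \mcf = \non(\meager) = \aleph_1$.
\end{cor}
\begin{proof}
Take the slaloms $\varphi$ from (2), where we may assume that $h$ is everywhere positive.
Fact \ref{fact:meager}(1) gives $\non(\meager) = \aleph_1$.
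The functions $n \mapsto \max(\varphi(n) \cup \{0\})$ are cofinal in $\omega^\omega/U$, and $\aleph_1 \le \frakb \le \mcf$.
\end{proof}

The conclusions about $\frakb$ and $\mcf$ were obtained in \cite[Section 2]{Goto} using dense linear orders.

\section{Forcing $\KT(\aleph_1)$}

We next deduce \cite[Theorem 5.1]{Goto}, whose original proof rests on an idea of Brendle.
We need neither its cardinal arithmetic nor its bound on the size of the iterands.
Building an ultrafilter from Cohen reals in this way goes back to Canjar \cite{Canjar}; for slaloms, see \cite[Section 7.1]{Slalom}.

\begin{thm}
Consider a finite support ccc iteration of length $\omega_1$ in which unboundedly many iterands are forced to add a Cohen real.
Then $\KT(\aleph_1)$ holds in the extension.
\end{thm}
\begin{proof}
Let $G$ be generic and let $h(n) = n$.
At each stage $\alpha$ that adds a Cohen real, choose an $h$-slalom $\varphi_\alpha \in V[G_{\alpha+1}]$ that is generic over $V[G_\alpha]$ for the countable poset of finite initial segments of $h$-slaloms.
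For finite $F \subseteq \omega^\omega \cap V[G_\alpha]$, let
\[
Y_{\alpha,F} = \{ n : x(n) \in \varphi_\alpha(n) \text{ for all } x \in F \} \in V[G_{\alpha+1}].
\]
A condition can be extended to put any sufficiently large $n$ into $Y_{\alpha,F}$.
So $Y_{\alpha,F}$ has infinite intersection with every infinite $Z \subseteq \omega$ in $V[G_\alpha]$.
By induction on $m$, the set $Y_{\alpha_1,F_1} \cap \dots \cap Y_{\alpha_m,F_m}$ is infinite whenever $\alpha_1 < \dots < \alpha_m$.
Since also $Y_{\alpha,F} \cap Y_{\alpha,F'} = Y_{\alpha,F \cup F'}$, some ultrafilter $U$ contains all these sets.
Every real appears before stage $\omega_1$, so the $\varphi_\alpha$ $U$-cover, and Theorem \ref{thm:char} applies.
\end{proof}

\begin{rmk}
Goto's consistency result for $\KT(\aleph_1) + \cof(\nul) = \aleph_1 < \frakc$ also follows directly.
If $\cof(\nul) = \aleph_1$ and $h(n) = n$, there are $\aleph_1$ many $h$-slaloms such that each real lies in one of them at all but finitely many coordinates \cite[Section 2.3]{BJ}.
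These $U$-cover for every $U$.
In particular $\KT(\aleph_1)$ holds in the Sacks model, as is already known from \cite{GS2}.
\end{rmk}

\section{$\SAT(\aleph_1)$ and $\SAT(\aleph_0)$}\label{sec:sat}

For completeness we include Goto's two characterizations.
Here we only condense his arguments, the last of which derives from Ellentuck and Rucker \cite{ER}.

\begin{thm}[Goto]
$\SAT(\aleph_1)$ is equivalent to $\CH$.
\end{thm}
\begin{proof}
Under $\CH$, use Fact \ref{fact:ultra}.
Conversely, $(\omega_1, <)^\omega/U$ has size $\frakc$ and the $\aleph_1$ constants are cofinal in it, so it can be saturated only if $\frakc = \aleph_1$.
\end{proof}

\begin{thm}[Goto]
$\SAT(\aleph_0)$ is equivalent to $\cov(\meager) = \frakc = 2^{<\frakc}$.
\end{thm}
\begin{proof}
Suppose that $\scrA^\omega/U$ is saturated. Let $a = [\langle n : n \in \omega \rangle]$, and let $X \subseteq \omega^\omega/U$ have size less than $\frakc$.
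For each $Y \subseteq X$ the type
\[
\{ z \preccurlyeq a \} \cup \{ y \in z : y \in Y \} \cup \{ y \notin z : y \in X \smallsetminus Y \}
\]
is finitely satisfiable, hence realized.
Distinct $Y$ need distinct realizations, so $2^{|X|} \le \frakc$.
Taking $Y = X$ and using Lemma \ref{lem:slalom} and Fact \ref{fact:meager}(2), we get $\cov(\meager) = \frakc$.

Conversely, assume $\cov(\meager) = \frakc = 2^{<\frakc}$.
Then $\frakc^{<\frakc} = \frakc$, so $\frakc$ is regular.
List as $\langle \mathcal{X}_\xi : \xi < \frakc \rangle$ all families of fewer than $\frakc$ subsets of $\omega \times \omega$ that are closed under finite intersections.
For $X \subseteq \omega \times \omega$ and $f \in \omega^\omega$, let $X_f = \{ n : (n, f(n)) \in X \}$.

We build increasing families $F_\xi$ of fewer than $\frakc$ infinite subsets of $\omega$, each closed under finite intersections.
Start with the cofinite sets and take unions at limits.
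At stage $\xi$, suppose that $Z \cap \dom X$ is infinite for all $Z \in F_\xi$ and $X \in \mathcal{X}_\xi$.
For each such pair, $Z \cap X_f$ is infinite for comeagerly many $f$.
Since $\cov(\meager) = \frakc$, one function $f_\xi$ works for all pairs, and we add the sets $Z \cap X_{f_\xi}$ to $F_\xi$.
If the supposition fails, we add nothing.
Let $U$ be an ultrafilter including every $F_\xi$.

Consider a complete $1$-type over fewer than $\frakc$ parameters in $\prod_n M_n/U$, where the universe of each $M_n$ is a subset of $\omega$.
Fix representatives for the parameters.
The sets $\{ (n, m) : m \in M_n,\ M_n \models \psi(m) \}$, for $\psi$ in the type, form some $\mathcal{X}_\xi$.
Their domains lie in $U$ by \L o\'s's theorem.
So $f_\xi$ was defined, and it realizes the type modulo $U$.
\end{proof}

\section{Open questions}

The necessary conditions found above all hold when $\cof(\meager) = \aleph_1$, while $\cof(\nul) = \aleph_1$ is sufficient. We have not settled the following.

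\begin{question}
Does $\cof(\meager) = \aleph_1$ imply $\KT(\aleph_1)$, or at least $\KT(\aleph_0)$?
\end{question}

\end{document}
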